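\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,enumerate}

\title[Optimal plans and compact exhaustions]
{A characterization of optimal transport plans for Borel costs with infinite values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{definitions}[equation]{Definitions}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ct}{\tilde c}
\newcommand{\uv}{u\oplus v}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{\mathcal{C}_K}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$\ \emph{#1.}}

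\begin{document}

\keywords{Optimal transport, cyclical monotonicity, infinite costs, capacitability}
\subjclass[2020]{49Q22, 28A35, 46N10}

\begin{abstract}
The optimal plans of the Monge-Kantorovich problem are characterized for an arbitrary Borel cost with values in $[0,\infty]$. The optimality of a plan $\pi$ is always certified by one increasing sequence of compact sets $K_n$: an approximate cyclical monotonicity inequality holds for the finite families which have a proportion at least $\pi(K_n)$ of their points in each $K_n$. The criterion has an equivalent form in terms of potentials. We also obtain an exact formula for the excess cost of any finite plan, a criterion with one integrable weight for lower semicontinuous costs, and a description of the plans whose optimality is certified by a single set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For lower semicontinuous costs which may be infinite, L\'eonard \cite{Leo11} gave a sufficient condition and a different necessary condition for the optimality of a transport plan. He left open the search for good necessary conditions. We prove a necessary condition which is also sufficient and which holds for every Borel cost (Theorem \ref{thm-main}). It can be expressed through finite cycles or through potentials. Its proof rests on a separation theorem for families of measures, which also yields an exact formula for the excess cost of a non-optimal plan (Theorem \ref{thm-gap}).

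\subsection*{The transport problem with forbidden pairs}

Throughout, $A$ and $B$ are Polish spaces, $Z=A\times B$, and $c:Z\to[0,\infty]$ is a Borel function. Given probability measures $\mu$ on $A$ and $\nu$ on $B$, let $P(\mu,\nu)$ be the set of probability measures on $Z$ with these marginals. We consider the problem
\begin{equation}\label{MK}
\textsl{minimize }\int_Z c\,d\pi\quad\textsl{over }\pi\in P(\mu,\nu).\tag{MK}
\end{equation}
We write $m(h)=\int h\,dm$ and $\uv(a,b)=u(a)+v(b)$. If $c$ is lower semicontinuous, the Kantorovich duality theorem \cite[Theorem 5.10]{Vil09} states that
\begin{equation}\label{eq-dual}
\inf\eqref{MK}=\sup\{\mu(u)+\nu(v);\ u\in C_b(A),\ v\in C_b(B),\ \uv\le c\}.
\end{equation}
For Borel costs this equality may fail \cite{Kel84,BLS12a}.

\begin{definitions}[Plans and gaps]\
\begin{enumerate}
\item A \emph{finite plan} is a measure $\pi\in P(\mu,\nu)$ with $\pi(c)<\infty$.
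\item The \emph{gap} of a finite measure $\gamma$ on $Z$ with $\gamma(c)<\infty$ is
\[
\gap(\gamma)=\gamma(c)-\inf\{\gamma'(c);\ \gamma'\text{ has the same marginals as }\gamma\}.
\]
\item We call $\gamma$ \emph{optimal} if $\gamma(c)<\infty$ and $\gap(\gamma)=0$.
\end{enumerate}
\end{definitions}

Thus optimality always refers to the marginals of the measure under consideration. The classical way to recognize it is the following.

\begin{definition}
A plan is \emph{$c$-cyclically monotone} if it gives full mass to a Borel set in which every finite family $(a_i,b_i)_{1\le i\le N}$ satisfies
\[
\sum_{i=1}^N c(a_i,b_i)\le\sum_{i=1}^N c(a_i,b_{i+1}).
\]
Here and in all cyclic sums, $b_{N+1}=b_1$.
\end{definition}

After the work of Ambrosio and Pratelli \cite{AP03}, Pratelli \cite{Pra08}, and Schachermayer and Teichmann \cite{ST09}, the next result was reached by Beiglb\"ock, Goldstern, Maresch and Schachermayer.

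\begin{theorem}[\cite{BGMS09}]\label{thm-BGMS}
Every optimal plan is $c$-cyclically monotone. The converse holds for finite plans when $\{c=\infty\}$ is the union of a closed set and a $\mu\otimes\nu$-null set.
\end{theorem}

The converse is false in general \cite{AP03}. Further hypotheses under which it holds were found by Bianchini and Caravenna \cite{BC09}, and Beiglb\"ock \cite{Bei15} gave an approach through the ergodic theorem. See \cite{DKW23} for a survey and \cite{ELN26} for a recent treatment.

With no hypothesis on the size of $\{c=\infty\}$, the paper \cite{Leo11} describes optimality by means of linear forms in an algebraic dual space. Their existence is subject to a constraint qualification. The explicit conditions obtained there are as follows.

\begin{theorem}[\cite{Leo11}]\label{thm-Leo}
Let $c$ be lower semicontinuous and let $\pi$ be a finite plan.
\begin{enumerate}[(a)]
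\item Suppose that measurable functions $f,g$ satisfy $f\oplus g\le c$ almost everywhere for each finite plan, with equality $\pi$-almost everywhere. Then $\pi$ is optimal.
\item Suppose that $\pi$ is optimal. Let $p$ be a probability measure with $p(c)<\infty$ and let $\eps>0$. There are $u\in C_b(A)$ and $v\in C_b(B)$ with $\uv\le c$, a function $\varphi\le c$ and a Borel set $D$ such that $\varphi=c$ holds $\pi$-almost everywhere off $D$,
\[
\int_D(1+c)\,d\pi\le\eps\quad\text{and}\quad\|\varphi-\uv\|_{L^1(\pi+p)}\le\eps.
\]
\end{enumerate}
\end{theorem}

In \cite{Leo11}, statement (b) also includes the lower bound $-c/\eps$ for $\uv$ and $\varphi$. We omit it because it cannot hold with this constant, see Subsection \ref{ex-bound}.

The closest result for general Borel costs is due to Beiglb\"ock, L\'eonard and Schachermayer \cite{BLS12b}. They prove a duality theorem for the plans with bounded density with respect to a given finite plan. Applied to $(\pi+p)/2$, it shows that a finite plan $\pi$ is optimal if and only if, for each finite plan $p$ and each $\eps>0$, there are integrable $f,g$ with
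\begin{equation}\label{eq-BLS}
p\big((f\oplus g-c)^+\big)\le\eps,\qquad \pi\big(|c-f\oplus g|\big)\le\eps .
\end{equation}
They also construct a dual maximizer as a projective limit of finitely additive measures. In \eqref{eq-BLS}, the set on which $f\oplus g$ is close to $c$ changes with $p$, and there may be uncountably many mutually singular competitors $p$. So this criterion does not single out a collection of points responsible for optimality, as cyclical monotonicity does.

\subsection*{Aim of the paper}

We look for such a collection of points. A single set cannot work. In Subsection \ref{ex-rot} we give a lower semicontinuous cost and two finite plans with the same marginals and the same null sets, of which exactly one is optimal. The right object is an increasing sequence of sets, together with their masses.

\begin{definitions}[Exhaustions]\label{def-exh}
Let $\pi$ be a probability measure on $Z$.
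\begin{enumerate}
\item An \emph{exhaustion} of $\pi$ is a sequence $K$ of nonempty compact sets $K_1\subset K_2\subset\cdots$ with $\pi(K_n)\to1$. We put $K_0=\emptyset$ and $\theta_n=\pi(K_n\setminus K_{n-1})$.
\item The \emph{upper sum} of $h:Z\to[0,\infty]$ is
\[
S_K(h)=\sum_{n\ge1}\theta_n\sup_{K_n}h .
\]
\item $K$ is \emph{adapted} if the restriction of $c$ to each $K_n$ is finite and continuous, and $S_K(c)<\infty$.
\item A probability measure $\gamma$ is \emph{subordinate} to $K$ if
\[
\gamma(K_n)\ge\pi(K_n)\quad\text{for all }n.
\]
A family of $N$ points, with repetitions allowed, is \emph{subordinate} to $K$ if each $K_n$ contains at least $N\pi(K_n)$ of its terms.
\end{enumerate}
\end{definitions}

By a \emph{majorant} we mean a lower semicontinuous function $\ct:Z\to[0,\infty]$ with $\ct\ge c$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $c:Z\to[0,\infty]$ be Borel and let $\pi$ be a finite plan. For an adapted exhaustion $K$ of $\pi$, the following properties are equivalent.
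\begin{enumerate}[(a)]
\item For every majorant $\ct$ and every $\eps>0$ there is $T\in(0,\infty)$ such that every finite family subordinate to $K$ satisfies
\[
\sum_{i=1}^N c(a_i,b_i)\le\sum_{i=1}^N\big(\ct(a_i,b_{i+1})\wedge T\big)+\eps N .
\]
\item For every majorant $\ct$ and every $\eps>0$ there are $u\in C_b(A)$ and $v\in C_b(B)$ such that
\[
\uv\le\ct\ \text{ everywhere},\qquad S_K\big((c-\uv)^+\big)\le\eps .
\]
\item Every probability measure subordinate to $K$ is optimal.
\end{enumerate}
The plan $\pi$ is optimal if and only if it has an adapted exhaustion with these properties. If $c$ is lower semicontinuous, it is enough to take $\ct=c$ in (a) and (b).
\end{theorem}

The plan enters these conditions only through the numbers $\pi(K_n)$, and no exceptional null set is left in them. Property (c) contains the necessity part of Theorem \ref{thm-BGMS}, see Remarks \ref{rem-cm}. For general Borel costs the majorants cannot be replaced by $c$ itself, see Subsection \ref{ex-Kel}.

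The defect in (a) measures exactly how far a plan is from being optimal. For a bounded function $e$ on $Z$, put
\[
\CK(e)=\sup\frac1N\sum_{i=1}^N\big[c(a_i,b_i)-e(a_i,b_{i+1})\big],
\]
where the supremum runs over all finite families subordinate to $K$. Then put
\[
\Delta(K)=\sup_{\ct\text{ majorant}}\ \inf_{T>0}\ \CK(\ct\wedge T).
\]

\begin{theorem}\label{thm-gap}
For every Borel cost and every finite plan $\pi$,
\[
\pi(c)-\inf\eqref{MK}=\inf\{\Delta(K);\ K\text{ an adapted exhaustion of }\pi\}.
\]
\end{theorem}

The next statement is to be compared with Theorem \ref{thm-Leo}-(b) and with \eqref{eq-BLS}.

\begin{theorem}\label{thm-p}
Let $c$ be Borel. A finite plan $\pi$ is optimal if and only if it has an adapted exhaustion $K$ with the following property. For every probability measure $p$ on $Z$ with $p(c)<\infty$ and every $\eps>0$, there are $u\in C_b(A)$ and $v\in C_b(B)$ with
\[
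p\big((\uv-c)^+\big)\le\eps,\qquad S_K\big(|c-\uv|\big)\le\eps .
\]
\end{theorem}

We have $S_K(h)\ge\pi(h)$ and $S_K(h)\ge(1-\pi(K_{n-1}))\sup_{K_n}h$. Hence the approximation of $c$ is uniform on compact sets of mass arbitrarily close to one, and these sets are chosen before $p$.

For lower semicontinuous costs the exhaustion can be replaced by one integrable function. This is a short consequence of \eqref{eq-dual}; the real difficulty in Theorem \ref{thm-main} lies in the costs for which duality fails.

\begin{theorem}\label{thm-weight}
Let $c$ be lower semicontinuous. A finite plan $\pi$ is optimal if and only if there is a Borel function $w:Z\to[0,\infty]$ with $\pi(w)<\infty$ which has the following property. For every $\eps>0$ there is $T<\infty$ such that all finite families in $Z$ satisfy
\begin{equation}\label{eq-weight}
\sum_{i=1}^N c(a_i,b_i)\le\sum_{i=1}^{N-1}c(a_i,b_{i+1})+T+\eps\sum_{i=1}^N w(a_i,b_i).
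\end{equation}
In that case every probability measure $\gamma$ with $\gamma(c+w)<\infty$ is optimal.
\end{theorem}

This theorem is false for Borel costs. In Subsection \ref{ex-count} we construct an optimal plan for which no integrable $w$ makes even the last assertion true. So the tail bounds of Definitions \ref{def-exh} cannot be replaced by a moment bound.

Finally, we determine when a single set suffices.

\begin{theorem}\label{thm-set}
For a Borel cost and a finite plan $\pi$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every probability measure of finite cost with the same null sets as $\pi$ is optimal.
\item There is a Borel set $\Gamma$ with $\pi(\Gamma)=1$ such that every probability measure of finite cost concentrated on $\Gamma$ is optimal.
\end{enumerate}
\end{theorem}

Section \ref{sec-sep} contains two abstract separation theorems. They are applied to the transport problem in Section \ref{sec-abs}, where Theorem \ref{thm-set} is proved. Sections \ref{sec-suf} and \ref{sec-nec} pass to cycles and potentials and complete the other proofs. The counterexamples are in Section \ref{sec-ex}.

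\subsection*{Notation and standard tools}

All measures are nonnegative Borel measures, and $0\cdot\infty=0$. The space $\PP(Z)$ of probability measures carries the weak topology, for which it is Polish. For a Borel function $h\ge0$, the map $m\mapsto m(h)$ is Borel on $\PP(Z)$. Besides \eqref{eq-dual}, we use the following classical facts.
\begin{enumerate}[-]
\item A nonempty Borel subset of a Polish space is a continuous image of $\N^\N$ \cite[Theorem 13.7]{Kec95}.
\item \emph{Minimax theorem} \cite{Fan53}. Let $X$ be a nonempty compact convex set in a locally convex space and let $Y$ be a nonempty convex set. If $F:X\times Y\to\R$ is affine in each variable and continuous in the first, then $\max_X\inf_YF=\inf_Y\max_XF$.
\item \emph{Koml\'os's theorem} \cite{Kom67}. A bounded sequence in $L^1(\pi)$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function.
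\item \emph{Vitali-Carath\'eodory theorem}. If $p\in\PP(Z)$, $p(c)<\infty$ and $\eps>0$, there is a majorant $\ct$ with $p(\ct)\le p(c)+\eps$. Indeed, write $c$ as a series of positive multiples of indicators of Borel sets, and enlarge these sets slightly to open sets.
\end{enumerate}

\section{The abstract separation problem}\label{sec-sep}

In this section $Z$ may be any Polish space. We fix $\pi\in\PP(Z)$ and a Borel function $c\ge0$ with $\pi(c)<\infty$. Definitions \ref{def-exh} make sense in this setting.

Let $\Omega$ be a Borel subset of a Polish space and let $\omega\mapsto m_\omega$ be a continuous map from $\Omega$ to $\PP(Z)$. A \emph{mixture} is a measure
\[
m_Q=\int_\Omega m_\omega\,Q(d\omega),
\]
where $Q$ is a probability measure on $\Omega$.

\subsection*{The two separation theorems}

\begin{theorem}\label{thm-sepA}
Let $t>1$. If no mixture satisfies $m_Q\le t\pi$, then $\pi$ has an adapted exhaustion to which no $m_\omega$ is subordinate.
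\end{theorem}

\begin{theorem}\label{thm-sepB}
If no mixture is absolutely continuous with respect to $\pi$, then there is a Borel set $E$ with $\pi(E)=0$ and $m_\omega(E)>0$ for all $\omega\in\Omega$.
\end{theorem}

Both proofs follow the scheme of Choquet's capacitability theorem, which Kellerer \cite{Kel84} used for marginal problems. For mixtures with densities in $L^q$, $1<q<\infty$, the corresponding result is the duality between modulus and plans of Ambrosio, Di Marino and Savar\'e \cite{ADS15}. Bounded densities correspond to the $1$-modulus. Neither this modulus nor Martio's $AM$-modulus is a Choquet capacity \cite{HKMM21}. Our tests below resemble the admissible sequences of the $AM$-modulus. We use them to generate a $\sigma$-ideal, modulo which the required continuity along increasing unions does hold.

Theorem \ref{thm-sepB} is related to Mokobodzki's separation theorem for singular families of measures, see \cite[Chapter IX]{KL87}. Here the measures need not be singular with respect to $\pi$. The use of the Krein-\v Smulian theorem in its proof is borrowed from Delbaen \cite{Del02}.

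If $\Omega$ is nonempty, we may compose with a continuous surjection and assume that $\Omega=\N^\N$. Indeed, a mixture of the new family is a mixture of the old one.

\subsection*{Two elementary lemmas}

The functional $S_K$ is monotone, positively homogeneous and countably subadditive. It depends only on the restriction of its argument to $\bigcup_nK_n$. Moreover,
\begin{equation}\label{eq-ind}
S_K(\1_F)\le\pi(Z\setminus K_n)\quad\text{whenever }F\cap K_n=\emptyset.
\end{equation}

\begin{lemma}\label{lem-upper}
If $\gamma$ is subordinate to $K$ and $h\ge0$ is Borel, then $\gamma(h)\le S_K(h)$.
\end{lemma}

\begin{proof}
Let $\bar h$ be equal to $\sup_{K_n}h$ on $K_n\setminus K_{n-1}$ and to $\infty$ outside $\bigcup_nK_n$. For $s<\infty$, the set $\{\bar h\le s\}$ is empty, or one of the $K_n$, or their union. Hence $\gamma(\bar h>s)\le\pi(\bar h>s)$. Integration in $s$ gives $\gamma(h)\le\gamma(\bar h)\le\pi(\bar h)=S_K(h)$.
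\end{proof}

Given integers $n_1,n_2,\dots$ in $\N$, we write
\begin{equation}\label{eq-Uk}
U_0=\N^\N,\qquad U_k=\{\omega\in\N^\N;\ \omega_1\le n_1,\dots,\omega_k\le n_k\}.
\end{equation}

\begin{lemma}\label{lem-compact}
Let $\Omega=\N^\N$ and let $\rho$ be a finite measure on $Z$. Suppose that
\[
\lim_{k\to\infty}\ \inf_{\omega\in U_k}m_\omega(w)\le\rho(w)
\]
for every nonnegative $w\in C_b(Z)$. Then some mixture satisfies $m_Q\le\rho$.
\end{lemma}

\begin{proof}
The set $U_\infty=\bigcap_kU_k$ is compact. By a diagonal argument, any sequence $\omega^k\in U_k$ has a subsequence which converges to a point of $U_\infty$. Since $\omega\mapsto m_\omega(w)$ is continuous, it follows that $\min_{U_\infty}m_\omega(w)\le\rho(w)$.

Apply the minimax theorem to $F(Q,w)=\rho(w)-m_Q(w)$, where $Q\in\PP(U_\infty)$ and $0\le w\in C_b(Z)$. We obtain one $Q$ such that $m_Q(w)\le\rho(w)$ for all such $w$. This means that $m_Q\le\rho$.
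\end{proof}

\subsection*{Tests and increasing unions}

A \emph{test} is a sequence of Borel functions $\psi_j:Z\to[0,\infty]$ such that
\[
\pi(\psi_j)\le1\quad\text{for all }j,\qquad \pi(\psi_j>0)\to0.
\]
A point $\omega$ \emph{fails} the test if $\liminf_jm_\omega(\psi_j)>1$. A subset of $\Omega$ is \emph{small} if there are countably many tests such that each of its points fails one of them. Countable unions of small sets are small.

Fix $t>1$. We call $U\subset\Omega$ \emph{separated} if there is a Borel function $w:Z\to[0,\infty]$ with $\pi(w)\le1$ such that $m_\omega(w)\ge t$ for all $\omega\in U$ outside a small set.

\begin{lemma}\label{lem-union}
The union of an increasing sequence of separated sets is separated.
\end{lemma}

\begin{proof}
Let $U^j\uparrow U$, and choose a separating function for each $U^j$. By Koml\'os's theorem, the Ces\`aro means $w_j$ of a subsequence of these functions converge $\pi$-almost everywhere to a Borel function $w:Z\to[0,\infty)$. We have $\pi(w_j)\le1$, and
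\[
\liminf_jm_\omega(w_j)\ge t
\]
for $\omega\in U$ outside a small set. By Fatou's lemma, $\alpha:=\pi(w)\le1$.

Fix $\delta>0$ and put
\[
\psi_j=\frac{(w_j-w-\delta)^+}{1-\alpha+\delta}.
\]
Then $\pi(\psi_j>0)\to0$. By dominated convergence,
\[
\pi\big((w_j-w)^+\big)=\pi(w_j)-\pi(w_j\wedge w)\le1-\alpha+o(1).
\]
Hence $(\psi_j)$ is a test once finitely many terms are dropped. The inequality
\[
w_j\le w+\delta+(1-\alpha+\delta)\psi_j
\]
holds everywhere on $Z$. Therefore
\[
t\le m_\omega(w)+1-\alpha+2\delta
\]
for $\omega\in U$ outside a small set.

Let $\delta$ run through a sequence tending to zero. We get $m_\omega(w+1-\alpha)\ge t$ for $\omega\in U$ outside a small set. Since $\pi(w+1-\alpha)=1$, the set $U$ is separated.
\end{proof}

\subsection*{From tests to an exhaustion}

The next lemma shows that one nested sequence of sets can control an integrable function and countably many tests at the same time.

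\begin{lemma}\label{lem-merge}
Let $h_0\ge0$ be Borel and $\pi$-integrable, let $(\psi^r_j)_j$, $r\ge1$, be tests, and let $0<\eps\le1$. There is an exhaustion $K$ of $\pi$ such that the restriction of $c$ to each $K_n$ is finite and continuous, and
\[
S_K(h_0)\le\pi(h_0)+11\eps,\qquad \liminf_jS_K(\psi^r_j)\le1\quad\text{for every }r.
\]
\end{lemma}

\begin{proof}
Put $\eps_k=2^{-k}\eps$. Let $(r_k)_{k\ge1}$ be a sequence in which every positive integer occurs infinitely often.

\step{Choice of subsequences}
We shall choose functions $h_k=\psi^{r_k}_{j_k}$ with $j_k\ge k$ for $k\ge1$, and numbers $T_k=N_k\eps_k\ge1$ with integer $N_k$ for $k\ge0$. Write
\[
f_0=0,\qquad f_k=\frac{h_0+\dots+h_{k-1}}{\eps_k},\qquad g_k=h_k+f_k,
\]
and, for $l\ge1$,
\[
E_l=\{g_{l-1}>T_{l-1}\}\cup\{h_l>0\}.
\]
We require that
\begin{equation}\label{eq-El}
\int_{E_l}(f_1+\dots+f_l+T_0+\dots+T_{l-1})\,d\pi\le\eps_l,\qquad l\ge1.
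\end{equation}

At stage $l$, the functions $h_0,\dots,h_{l-1}$ and the numbers $T_0,\dots,T_{l-2}$ are known. So are the integrable functions $f_1,\dots,f_l$ and $g_{l-1}$. Since $T\pi(g_{l-1}>T)\to0$ as $T\to\infty$, a large $T_{l-1}$ makes the integral in \eqref{eq-El} over $\{g_{l-1}>T_{l-1}\}$ at most $\eps_l/2$. A large $j_l$ then does the same for the integral over $\{h_l>0\}$. This completes the induction.

Let $D_0=Z$ and $D_k=\bigcup_{l\ge k}E_l$ for $k\ge1$. Summing \eqref{eq-El} gives
\begin{equation}\label{eq-Dk}
\int_{D_k}f_k\,d\pi\le2\eps_k,\qquad T_k\,\pi(D_{k+1})\le\eps_k .
\end{equation}
In particular, $\pi(D_k)\to0$. Also, $h_k=0$ off $D_k$, and $g_k\le T_k$ off $D_{k+1}$.

\step{Choice of the compact sets}
For $k\ge0$ and $0\le i<N_k$, put
\[
D_{k,i}=D_{k+1}\cup\big(D_k\cap\{g_k>i\eps_k\}\big).
\]
In the lexicographic order, these sets form a decreasing sequence $(F_n)_{n\ge1}$. When $F_n$ is the term with index $(k,i)$, Lusin's theorem gives a compact set $K_n'\subset Z\setminus F_n$ on which $c$ is finite and continuous, with
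\[
\pi(Z\setminus K_n')\le\pi(D_{k,i})+1/N_k .
\]
Put $K_n=K_1'\cup\dots\cup K_n'$. Then $K_n\cap F_n=\emptyset$, the restriction of $c$ to $K_n$ is finite and continuous, and $\pi(K_n)\to1$. Finitely many $K_n$ may be empty. They contribute nothing to $S_K$, and we delete them at the end of the proof.

\step{The estimates}
Put $\hat g_k=g_k\1_{D_k\setminus D_{k+1}}$. Since $\hat g_k\le T_k$, we have
\[
\hat g_k\le\eps_k\sum_{i<N_k}\1_{D_{k,i}}.
\]
By \eqref{eq-ind} and \eqref{eq-Dk},
\begin{align*}
S_K(\hat g_k)&\le\eps_k\sum_{i<N_k}\big(\pi(D_{k,i})+1/N_k\big)\\
&\le T_k\,\pi(D_{k+1})+\int_{D_k}(g_k+\eps_k)\,d\pi+\eps_k
\ \le\ \pi(h_k)+5\eps_k .
\end{align*}
In particular, $S_K(\hat g_l)\le6$ for $l\ge1$.

No $K_n$ meets $\bigcap_lD_l$, and $h_k\le\eps_lg_l$ for $l>k$. Hence
\[
h_k\le\hat g_k+\sum_{l>k}\eps_l\hat g_l\quad\text{on }\bigcup_nK_n .
\]
It follows that $S_K(h_k)\le\pi(h_k)+11\eps_k$ for all $k\ge0$. The case $k=0$ is the first assertion. The second follows by letting $k\to\infty$ along $\{k;\ r_k=r\}$.
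\end{proof}

\subsection*{Proofs of the separation theorems}

\begin{proof}[Proof of Theorem \ref{thm-sepA}]
If $\Omega$ is empty, apply Lemma \ref{lem-merge} with $h_0=c$ and the zero tests. Otherwise, let $\Omega=\N^\N$.

We claim that $\Omega$ is separated. Suppose it is not. By Lemma \ref{lem-union} we can choose $n_1,n_2,\dots$ successively so that none of the sets $U_k$ in \eqref{eq-Uk} is separated. Let $0\le w\in C_b(Z)$ and $s=\inf_{U_k}m_\omega(w)$. If $s>t\pi(w)$, the function $tw/s$ would separate $U_k$. Hence $s\le t\pi(w)$. Lemma \ref{lem-compact} now gives a mixture $m_Q\le t\pi$, contrary to the hypothesis.

Thus there are a Borel function $w\ge0$ with $\pi(w)\le1$ and tests $(\psi^r_j)_j$, $r\ge1$, such that every $\omega$ satisfies $m_\omega(w)\ge t$ or fails one of these tests. Choose $\eps\in(0,1]$ with $1+\eps\pi(c)+11\eps<t$. Apply Lemma \ref{lem-merge} to these tests and to $h_0=w+\eps c$. The resulting exhaustion is adapted, and $S_K(w)<t$.

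If $m_\omega$ were subordinate to $K$, Lemma \ref{lem-upper} would give $m_\omega(w)<t$ and $\liminf_jm_\omega(\psi^r_j)\le1$ for every $r$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sepB}]
We may assume that $\Omega=\N^\N$. Call a subset of $\Omega$ \emph{negligible} if it is contained in $\{\omega;\ m_\omega(E)>0\}$ for some $\pi$-null Borel set $E$. Countable unions of negligible sets are negligible. We suppose that $\Omega$ is not negligible and construct an absolutely continuous mixture.

For a non-negligible set $U$ and a bounded Borel function $w$, put
\[
\phi_U(w)=\min\big\{s\in\R;\ \{\omega\in U;\ m_\omega(w)>s\}\text{ is negligible}\big\}.
\]
This number depends only on the class of $w$ in $L^\infty(\pi)$. The functional $\phi_U$ is finite, monotone and sublinear.

Let $w_n$ be uniformly bounded, with $w_n\to w$ outside a $\pi$-null set $E$ and $\phi_U(w_n)\le s$. Then $m_\omega(w_n)\to m_\omega(w)$ whenever $m_\omega(E)=0$, so that $\phi_U(w)\le s$. Consequently, the intersection of the convex set $\{\phi_U\le s\}$ with any closed ball of $L^\infty(\pi)$ is closed in $L^2(\pi)$. It is therefore weakly closed in $L^2(\pi)$, and hence weak$^*$ closed in $L^\infty(\pi)$. By the Krein-\v Smulian theorem, $\phi_U$ is weak$^*$ lower semicontinuous. So it is the support function of the nonempty closed convex set
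\[
H(U)=\{h\in L^1(\pi);\ \pi(wh)\le\phi_U(w)\text{ for all }w\in L^\infty(\pi)\}.
\]
The elements of $H(U)$ are nonnegative because $\phi_U$ is monotone.

If $U^j\uparrow U$, then $U^j$ is non-negligible for large $j$, and $\phi_{U^j}\uparrow\phi_U$. By the Hahn-Banach theorem, the convex set $\bigcup_jH(U^j)$ is norm dense in $H(U)$. Starting with any $h_0\in H(\Omega)$, we can thus choose integers $n_k$ and functions $h_k$ such that the set $U_k$ in \eqref{eq-Uk} is non-negligible and
\[
h_k\in H(U_k),\qquad\|h_k-h_{k-1}\|_{L^1(\pi)}\le2^{-k}.
\]
Let $h=\lim_kh_k$ in $L^1(\pi)$. For $w\in C_b(Z)$,
\[
\inf_{\omega\in U_k}m_\omega(w)\le-\phi_{U_k}(-w)\le\pi(wh_k)\longrightarrow\pi(wh).
\]
Lemma \ref{lem-compact} gives a mixture $m_Q\le h\pi$.
\end{proof}

\section{A characterization of optimality by subordinate measures}\label{sec-abs}

We return to $Z=A\times B$. For $s\ge0$, let $\Omega_s$ be the set of pairs $(\gamma,\gamma')\in\PP(Z)^2$ such that $\gamma$ and $\gamma'$ have the same marginals and
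\[
\gamma'(c)+s<\gamma(c)<\infty .
\]
This is a Borel set. Put $m_{(\gamma,\gamma')}=\gamma$. The measures $m_\omega$, $\omega\in\Omega_s$, are exactly the probability measures of finite cost whose gap exceeds $s$.

\begin{lemma}\label{lem-gap}\
\begin{enumerate}[(a)]
\item The gap is positively homogeneous. If $\gamma_1\le\gamma_2$ and $\gamma_2(c)<\infty$, then $\gap(\gamma_1)\le\gap(\gamma_2)$.
\item If $Q$ is a probability measure on $\Omega_s$ and $m_Q(c)<\infty$, then $\gap(m_Q)>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Homogeneity is clear. If $\gamma_1'$ has the marginals of $\gamma_1$, then $\gamma_2-\gamma_1+\gamma_1'$ has the marginals of $\gamma_2$ and saves the same amount of cost.

(b) The measure $m'=\int\gamma'\,dQ$ has the marginals of $m_Q$, and
\[
m_Q(c)-m'(c)=\int\big(\gamma(c)-\gamma'(c)\big)\,dQ>s.\qedhere
\]
\end{proof}

Let $K$ be an adapted exhaustion of $\pi$. Subordinate measures have finite cost by Lemma \ref{lem-upper}, so we may define
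\[
G(K)=\sup\{\gap(\gamma);\ \gamma\in\PP(Z)\text{ subordinate to }K\}.
\]

\begin{theorem}\label{thm-abs}
Let $\pi$ be a finite plan. Every adapted exhaustion satisfies $G(K)\ge\gap(\pi)$. For every $t>1$ there is an adapted exhaustion with
\[
G(K)\le t\gap(\pi).
\]
In particular, $\pi$ is optimal if and only if $G(K)=0$ for some adapted exhaustion $K$.
\end{theorem}

\begin{proof}
The first assertion holds because $\pi$ is subordinate to $K$. For the second, take $\Omega=\Omega_s$ with $s=t\gap(\pi)$. A mixture $m_Q\le t\pi$ would have finite cost, and Lemma \ref{lem-gap} would give
\[
s<\gap(m_Q)\le\gap(t\pi)=s.
\]
So there is no such mixture, and Theorem \ref{thm-sepA} provides the required exhaustion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-set}]
Clearly (b) implies (a). Assume (a) and take $\Omega=\Omega_0$. Suppose that some mixture $m_Q$ is absolutely continuous with respect to $\pi$. After conditioning $Q$ on $\{\gamma(c)\le R\}$ with $R$ large, we may also assume that $m_Q(c)<\infty$. Then $(m_Q+\pi)/2$ has finite cost and the same null sets as $\pi$. Its gap is positive by Lemma \ref{lem-gap}, which contradicts (a).

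Theorem \ref{thm-sepB} therefore gives a $\pi$-null set $E$ which is charged by every non-optimal probability measure of finite cost. Take $\Gamma=Z\setminus E$.
\end{proof}

\begin{remarks}\label{rem-cm}\
\begin{enumerate}[(a)]
\item Let $G(K)=0$, and let $\gamma\in\PP(Z)$ satisfy $\gamma(Z\setminus K_n)\le C\pi(Z\setminus K_n)$ for all $n$ and some $C\ge1$. For $z_0\in K_1$, the measure $C^{-1}\gamma+(1-C^{-1})\delta_{z_0}$ is subordinate to $K$. Hence $\gamma$ is optimal. This applies to every finitely supported $\gamma$ on the set
\[
\bigcup\{K_n;\ \pi(K_{n-1})<1\},
\]
which has full $\pi$-measure. We thus recover the $c$-cyclical monotonicity of optimal plans.
\item The number of marginals played no role in this section. Theorems \ref{thm-abs} and \ref{thm-set} hold, with the same proofs, on any finite or countable product of Polish spaces.
\end{enumerate}
\end{remarks}

\section{Sufficiency of the explicit conditions}\label{sec-suf}

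In this section and in Proposition \ref{prop-nec}, $K$ is a fixed adapted exhaustion of a finite plan $\pi$, and $z_0$ is a point of $K_1$. The quantity attached to property (b) of Theorem \ref{thm-main} is
\[
\Theta(K)=\sup_{\ct\text{ majorant}}\ \inf_{\uv\le\ct}\ S_K\big((c-\uv)^+\big),
\]
where $u\in C_b(A)$ and $v\in C_b(B)$. Our aim here is to prove that $G(K)\le\Delta(K)\le\Theta(K)$.

\subsection{Sampling cycles from two plans}

The following construction is the one behind the ergodic argument of \cite{Bei15}.

\begin{lemma}\label{lem-chain}
Let $\gamma,\gamma'\in\PP(Z)$ have the same marginals. There are random points $(\alpha_i,\beta_i)$, $i\ge1$, such that each $(\alpha_i,\beta_i)$ has law $\gamma$ and each $(\alpha_i,\beta_{i+1})$ has law $\gamma'$.
\end{lemma}

\begin{proof}
Draw $(\alpha_1,\beta_1)$ from $\gamma$. Inductively, draw $\beta_{i+1}$ from the conditional law of $\gamma'$ given that the first coordinate is $\alpha_i$. Then draw $\alpha_{i+1}$ from the conditional law of $\gamma$ given that the second coordinate is $\beta_{i+1}$.
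\end{proof}

\begin{lemma}\label{lem-sample}
Let $\gamma$ be subordinate to $K$, let $\gamma'$ have the same marginals, and let $e:Z\to[0,T]$ be Borel with $T<\infty$. Then
\[
\CK(e)\ge\gamma(c)-\gamma'(e).
\]
\end{lemma}

\begin{proof}
Fix integers $n,\ell\ge1$. Concatenate $k$ independent copies of the block $(\alpha_i,\beta_i)_{1\le i\le\ell}$ from Lemma \ref{lem-chain}. This gives a family $z_i=(a_i,b_i)$ of length $N=k\ell$. By the strong law of large numbers, there is a realization such that, as $k\to\infty$,
\begin{align*}
\#\{i\le N;\ z_i\in K_j\}&=N\gamma(K_j)+o(N),\qquad 1\le j\le n,\\
\sum_{i=1}^N(c\1_{K_n})(z_i)&=N\gamma(c\1_{K_n})+o(N),\\
\sum_{i=1}^Ne(a_i,b_{i+1})&\le N\gamma'(e)+NT/\ell+o(N).
\end{align*}
The term $NT/\ell$ accounts for the links between blocks, including the closing link.

We now make the family subordinate. First replace by $z_0$ all terms outside $K_n$. There are $N\gamma(Z\setminus K_n)+o(N)$ of them. This settles the constraints of index $j\ge n$. Next, for $j=1,\dots,n-1$ in turn, replace terms outside $K_j$ by $z_0$ until $K_j$ contains at least $N\pi(K_j)$ terms. Since $\gamma(K_j)\ge\pi(K_j)$, this takes $o(N)$ further replacements. No replacement decreases any of the counts, so the final family is subordinate to $K$.

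Each replacement increases the cyclic sum of $e$ by at most $2T$. Those of the first kind do not decrease the sum of $c\1_{K_n}$. Each one of the second kind decreases it by at most $\max_{K_n}c$. Letting $k\to\infty$, we obtain
\[
\CK(e)\ge\gamma(c\1_{K_n})-\gamma'(e)-T/\ell-2T\gamma(Z\setminus K_n).
\]
It remains to let $\ell$ and $n$ tend to infinity.
\end{proof}

\subsection{The two inequalities}

\begin{proposition}\label{prop-suf}
We have $G(K)\le\Delta(K)\le\Theta(K)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be subordinate to $K$, and let $\gamma'$ have the same marginals and finite cost. Given $\eps>0$, choose a majorant with $\gamma'(\ct)\le\gamma'(c)+\eps$. By Lemma \ref{lem-sample},
\[
\CK(\ct\wedge T)\ge\gamma(c)-\gamma'(c)-\eps\quad\text{for every }T>0.
\]
This proves the first inequality.

Now let $\ct$ be any majorant, let $\uv\le\ct$, and take $T>0$ with $T\ge\sup\uv$. Consider a subordinate finite family, with empirical measure $\gamma$. Then
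\[
\frac1N\sum_{i=1}^N\big(\ct(a_i,b_{i+1})\wedge T\big)\ge\frac1N\sum_{i=1}^N\big(u(a_i)+v(b_{i+1})\big)=\gamma(\uv).
\]
Lemma \ref{lem-upper} gives $\gamma(c-\uv)\le S_K((c-\uv)^+)$. Hence $\CK(\ct\wedge T)\le S_K((c-\uv)^+)$, which proves the second inequality.
\end{proof}

\section{Necessity of the explicit conditions}\label{sec-nec}

\subsection{Construction of the potentials}

\begin{proposition}\label{prop-nec}
We have $\Theta(K)\le G(K)$.
\end{proposition}

\begin{proof}
Fix a majorant $\ct$. Let $Y$ be the convex set of pairs $(u,v)\in C_b(A)\times C_b(B)$ with $\uv\le\ct$. Let $X$ be the set of sequences $\xi=(\xi_n)_{n\ge1}$ in which $\xi_n$ is a measure on $K_n$ of mass at most one. It is convex, and compact for the product of the weak topologies. Put
\[
\sigma_\xi=\sum_n\theta_n\xi_n,\qquad F\big(\xi,(u,v)\big)=\sum_n\theta_n\,\xi_n(c-\uv).
\]
Since $K$ is adapted, each term of the last series is continuous in $\xi$, and the series converges uniformly on $X$. So the minimax theorem applies. Maximizing term by term, we find
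\[
\max_{\xi\in X}F\big(\xi,(u,v)\big)=S_K\big((c-\uv)^+\big).
\]

Now fix $\xi$ and apply \eqref{eq-dual} to the cost $\ct$ and the marginals of $\sigma_\xi$, normalized if they are nonzero. With $\sigma'$ ranging over the measures with the same marginals as $\sigma_\xi$, we get
\[
\inf_{(u,v)\in Y}F\big(\xi,(u,v)\big)=\sigma_\xi(c)-\inf_{\sigma'}\sigma'(\ct)\le\gap(\sigma_\xi).
\]
The probability measure $\gamma=\sigma_\xi+(1-\sigma_\xi(Z))\delta_{z_0}$ satisfies
\[
\gamma(Z\setminus K_n)\le\sum_{l>n}\theta_l=\pi(Z\setminus K_n),
\]
so it is subordinate to $K$. By Lemma \ref{lem-gap}, $\gap(\sigma_\xi)\le\gap(\gamma)\le G(K)$. The minimax theorem now gives $\inf_YS_K((c-\uv)^+)\le G(K)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-gap}]
By Propositions \ref{prop-suf} and \ref{prop-nec}, every adapted exhaustion satisfies
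\[
\Delta(K)=\Theta(K)=G(K)\ge0.
\]
Properties (a), (b) and (c) say respectively that $\Delta(K)\le0$, $\Theta(K)=0$ and $G(K)=0$. They are therefore equivalent. The characterization of optimality and Theorem \ref{thm-gap} now follow from Theorem \ref{thm-abs}.

Finally, the requirements in (a) and (b) become weaker as $\ct$ increases, and a lower semicontinuous $c$ is its own smallest majorant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p}]
Suppose that the condition holds, and let $p$ be a finite plan. By Lemma \ref{lem-upper},
\[
\pi(c)\le\pi(\uv)+\eps=p(\uv)+\eps\le p(c)+2\eps .
\]
Hence $\pi$ is optimal.

Conversely, let $\pi$ be optimal and take $K$ from Theorem \ref{thm-main}. Since $S_K(c)<\infty$, there are finite numbers $s_l\uparrow\infty$ with $s_l\ge\max_{K_l}c$ and $\sum_l\theta_ls_l<\infty$. Given $p$ and $\eps$, choose $n\ge1$ with $\sum_{l>n}\theta_ls_l\le\eps/2$. Define
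\[
c_1=\begin{cases}
c&\text{on }K_n,\\
s_l&\text{on }K_l\setminus K_{l-1},\ l>n,\\
\infty&\text{elsewhere.}
\end{cases}
\]
Each finite sublevel set of $c_1$ is a closed subset of $K_n$ or one of the $K_l$. Thus $c_1$ is a majorant. Let $c_2$ be a majorant with $p(c_2)\le p(c)+\eps$.

Property (b), applied to the majorant $c_1\wedge c_2$, gives $\uv\le c_1\wedge c_2$ with $S_K((c-\uv)^+)\le\eps/2$. The bound by $c_2$ yields $p((\uv-c)^+)\le\eps$. The bound by $c_1$ shows that $(\uv-c)^+$ vanishes on $K_n$ and is at most $s_l$ on $K_l$. Its upper sum is therefore at most $\eps/2$, and $S_K(|c-\uv|)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
Let $\pi$ be optimal. By \eqref{eq-dual} there are bounded continuous $u_k,v_k$, $k\ge1$, such that $q_k=c-u_k\oplus v_k$ is nonnegative and $\pi(q_k)\le4^{-k}$. Put $w=\sum_k2^kq_k$, so that $\pi(w)\le1$. Every finite family satisfies
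\begin{align*}
\sum_{i=1}^Nc(a_i,b_i)&=\sum_{i=1}^Nu_k\oplus v_k(a_i,b_{i+1})+\sum_{i=1}^Nq_k(a_i,b_i)\\
&\le\sum_{i=1}^{N-1}c(a_i,b_{i+1})+\sup|u_k\oplus v_k|+2^{-k}\sum_{i=1}^Nw(a_i,b_i).
\end{align*}
This gives \eqref{eq-weight} as soon as $2^{-k}\le\eps$.

Conversely, assume \eqref{eq-weight}. Let $\gamma\in\PP(Z)$ satisfy $\gamma(c+w)<\infty$, and let $\gamma'$ have the same marginals. Taking expectations along the random points of Lemma \ref{lem-chain}, we get
\[
N\gamma(c)\le(N-1)\gamma'(c)+T+\eps N\gamma(w).
\]
Divide by $N$, let $N\to\infty$, and then let $\eps\to0$. It follows that $\gamma$ is optimal. This applies in particular to $\gamma=\pi$.
\end{proof}

\section{The counterexamples}\label{sec-ex}

\subsection{Null sets do not determine optimality}\label{ex-rot}

We use the rotation of Ambrosio and Pratelli \cite{AP03}, with nonuniform marginals. Let $A=B=\R/\mathbb Z$, identified with $[0,1)$, and let $\alpha$ be irrational. Put $c(x,x)=1$, $c(x,x+\alpha)=0$, and $c=\infty$ elsewhere. This cost is lower semicontinuous. Let $\mu=\nu=(x+\frac12)\,dx$.

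A finite plan has a density $h_0(x)$ along the diagonal and a density $h_1(x)$ along the graph of the rotation. The marginal constraints read
\[
h_0(x)+h_1(x)=x+\tfrac12=h_0(x)+h_1(x-\alpha)\quad\text{almost everywhere}.
\]
By ergodicity, $h_1$ is constant. So the finite plans are the measures $\pi_s$, $0\le s\le\frac12$, given by
\[
h_0(x)=x+s,\qquad h_1(x)=\tfrac12-s.
\]
Their costs are $\pi_s(c)=\frac12+s$. Thus $\pi_0$ is optimal and $\pi_{1/4}$ is not, although these plans have the same null sets.

Hence no condition which depends on a plan only through its marginals and its null sets can characterize optimality. This includes the sufficient condition of Theorem \ref{thm-Leo}-(a). That this particular condition is not necessary can also be seen from \cite[Example 4.3]{BS11}.

\subsection{The majorants are needed}\label{ex-Kel}

Consider Kellerer's example \cite{Kel84}, see also \cite{BLS12a}. Let $A=B=[0,1]$ with Lebesgue marginals. Put $c(a,b)=0$ for $b<a$, $c(a,a)=1$, and $c(a,b)=\infty$ for $b>a$. The diagonal plan $\pi$ is the only finite plan, so it is optimal.

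For $0<\delta<1$, the plan $\gamma'$ induced by $a\mapsto a-\delta$ modulo $1$ satisfies $\gamma'(c\wedge T)=T\delta$. Letting $\delta\to0$ in Lemma \ref{lem-sample}, we get $\CK(c\wedge T)\ge1$ for every adapted exhaustion $K$ and every $T$. So the inequality in Theorem \ref{thm-main}-(a) fails for $\eps<1$ if $\ct$ is replaced by $c$.

\subsection{Integrable weights do not suffice for Borel costs}\label{ex-count}

\begin{proposition}
There are a Borel cost with values in $\{0,1,\infty\}$ and an optimal plan $\pi$ with the following property. For every Borel function $w\ge0$ with $\pi(w)<\infty$, there is a non-optimal probability measure $\gamma\ll\pi$ with $\gamma(c+w)<\infty$.
\end{proposition}

\begin{proof}
Let
\[
A=B=\prod_{k\ge1}\{0,1,\dots,2^k+k-1\}.
\]
Let $\lambda$ be the product of the measures which give mass $2^{-k}$ to each point of the $k$-th factor. It is a multiple of the uniform product probability measure, with total mass $\Lambda=\prod_k(1+k2^{-k})<\infty$.

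We think of $a_k$ as a counter, which overflows on the set $O_k=\{a;\ a_k\ge2^k\}$. Let $\bar a_k=a_k-2^k\1_{O_k}(a)$ be its residue modulo $2^k$. Put
\[
r(a)=\sup_k(a_k-2^k+1)^+,\qquad \kappa(a)=\sup\{k;\ a\in O_k\},
\]
with $\sup\emptyset=0$. Since $\sum_k\lambda(O_k)\le\Lambda\sum_kk2^{-k}<\infty$, both functions are finite $\lambda$-almost everywhere. Let
\[
\mu=\nu=C^{-1}2^{-r}\lambda,
\]
where $C=\lambda(2^{-r})\ge\lambda(r=0)=1$. Then
\begin{equation}\label{eq-Ok}
\mu(O_k)\le\sum_{j=1}^k2^{-j}\lambda(a_k=2^k+j-1)\le\Lambda2^{-k}.
\end{equation}
Consider the Borel set
\[
R=\{(a,b);\ b_k\ge\bar a_k\text{ for all }k,\text{ and }b_k-\bar a_k\to\infty\}.
\]
Put $c=0$ on $R$, $c=1$ on the part of the diagonal outside $R$, and $c=\infty$ elsewhere. We have $c(a,a)=1$ whenever $\kappa(a)<\infty$. So the diagonal plan $\pi$ has cost $1$.

\step{The plan $\pi$ is optimal}
Let $p$ be a finite plan and let $\sigma$ be its restriction to $R$. The measure $p-\sigma$ is carried by the diagonal. Hence both marginals of $\sigma$ are equal to one measure $\rho\le\mu$. By \eqref{eq-Ok},
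\[
\int(b_k-\bar a_k)\,d\sigma=\int(a_k-\bar a_k)\,d\rho=2^k\rho(O_k)\le\Lambda .
\]
On $R$, the first integrand is nonnegative and tends to infinity. Fatou's lemma forces $\sigma=0$, so $p=\pi$.

\step{No weight works}
Let $\pi(w)<\infty$. The numbers $e_k=\int_{\{\kappa=k\}}w(a,a)\,\mu(da)$, $k\ge0$, are summable. Choose nondecreasing integers $d_k$ with
\[
0\le d_k\le k,\qquad d_k\to\infty,\qquad\sum_k2^{d_k}e_k<\infty.
\]
Let $\rho$ be the restriction of $\lambda$ to $\prod_{k\ge1}\{d_k,\dots,d_k+2^k-1\}$. It is the uniform product probability measure on this set. There we have $r\le d_\kappa$ whenever $\kappa$ is finite, so $\rho\le C2^{d_\kappa}\mu$. The diagonal measure $\gamma$ with marginals $\rho$ therefore satisfies
\[
\gamma\ll\pi,\qquad\gamma(c)=1,\qquad\gamma(w)\le C\sum_k2^{d_k}e_k<\infty .
\]

If $a$ has law $\rho$, the residues $\bar a_k$ are independent and uniform. Hence the point $b$ defined by $b_k=\bar a_k+d_k$ has law $\rho$ as well, and $(a,b)\in R$. The law of $(a,b)$ has the marginals of $\gamma$ and cost zero. Thus $\gamma$ is not optimal.
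\end{proof}

\subsection{The lower bound on the potentials}\label{ex-bound}

We check that the bound $\uv\ge-c/\eps$ cannot be added to Theorem \ref{thm-Leo}-(b). Let $A=B=\{1,\dots,60\}$ with uniform marginals. Put $c(a,b)=1$ for $b<a$, $c(a,a)=2$, and $c(a,b)=\infty$ for $b>a$. The only finite plan $\pi$ is the diagonal one.

Take $p=\pi$ and $\eps=1/10$. The conclusions of Theorem \ref{thm-Leo}-(b) give
\[
\pi(\uv<3/2)\le\tfrac1{30}+\tfrac15<\tfrac12.
\]
So there are $a_1<\dots<a_{30}$ with $u(a_i)+v(a_i)\ge3/2$. From $\uv\le c$ we get $u(a_{i+1})\le1-v(a_i)\le u(a_i)-1/2$. Therefore
\[
u(a_{30})+v(a_1)\le2-\tfrac{29}2<-10=-c(a_{30},a_1)/\eps .
\]

\end{document}
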